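# Cosmic spectroscopy at arbitrary mixing: the bispectrum determines the inflationary flavor sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalars that mix with the curvature perturbation leave mass-dependent signals in the squeezed bispectrum. The known link between their amplitudes and the mixing angles requires weak mixing and the absence of competing cubic couplings. We remove both restrictions, for any number of flavors. First, the leading coefficient of every even multipole $\ell\ge2$ of the squeezed bispectrum is independent of the free cubic couplings, at any mixing strength. At weak mixing these coefficients give the angles explicitly. Second, we prove that the tree-level shape on any open set of triangles determines the number of flavors, their masses, the mixing strength and all mixing angles. For effective masses above $\sqrt2H$, this holds for every non-redundant local cubic interaction. For the lowest-order interactions it extends to all non-resonant light spectra, and the cubic couplings are determined as well.

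## I. Introduction

Massive particles present during inflation produce power laws and oscillations in the squeezed bispectrum [1,2]. Pinol, Aoki, Renaux-Petel and Yamaguchi [3] considered many such fields, coupled to the curvature perturbation $\zeta$ through one portal flavor. At order $\omega^2$ in the portal coupling, they found that the single-exchange signal is a sum over mass eigenstates, weighted by the mixing angles. They also observed that double and triple exchange produce the same powers and can be much larger. A measured amplitude therefore cannot in general be read as a mixing angle.

Later work has mostly computed correlators from a given Lagrangian. Double and triple exchange are known at leading order in the mixing [4,5]. For one extra field, the mixing has been resummed in the modes [6] and in the bispectrum [7,8]. For many fields, the late-time exponents have been analyzed at arbitrary mixing [9]. Closest to our question, Zhang [10] studied which couplings remain distinguishable in a model with two nearly degenerate heavy fields.

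Here we address the inverse problem: can two different flavor sectors have the same bispectrum? At leading order in the mixing they can. Triple exchange depends only on the products of each cubic coupling with three mixing coefficients, so a change of angles can be absorbed in the couplings [3]. Nor do the exponents settle the matter, since they provide only $N$ numbers for the $2N$ masses and mixings of $N$ flavors.

We obtain two results, both exact in the mixing. Theorem 1 isolates squeezed observables that do not depend on the free cubic couplings. It extends the order-$k_L^2$ single-field analysis of Ref. [11] to all multipoles and any number of flavors. Theorem 2 shows that the exact tree-level shape has no degeneracy of the kind just described. We know of no earlier uniqueness theorem for this problem.

The proof of Theorem 2 uses the total-energy singularity [12] and standard manipulations of rational difference systems [13]. An analogue in time-series analysis is the recovery of a linear filter from the bispectrum of its output [14].

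## II. Flavors, mixing angles and interactions

### A. Flavor and mass bases

We work at tree level in the decoupling limit, with constant couplings and unit sound speeds, and set $H=1$. Let $\phi=f\zeta$ with $f=\sqrt{2\epsilon}M_{\rm Pl}$, and let $\sigma$ have $N$ components. The quadratic Lagrangian is

$$
\frac{\mathcal L^{(2)}}{a^3}=\frac12\Big[\dot\phi^2+\dot\sigma^2-\frac{(\partial\phi)^2+(\partial\sigma)^2}{a^2}-\sigma\cdot M^2\sigma\Big]+\dot\sigma\cdot\Omega\sigma+\dot\phi\,\chi,\qquad \chi=\rho\cdot\sigma. \tag{1}
$$

Here $\rho\neq0$, $M^2$ is symmetric and $\Omega$ is antisymmetric. The model of Ref. [3] has $\Omega=0$ and, in the mass basis, $\rho_i=2\omega\,O^1{}_i$. Thus $|\rho|$ is the mixing strength and the direction of $\rho$ encodes the mixing angles.

A theory is *minimal* if no proper subspace containing $\rho$ is invariant under both $M^2$ and $\Omega$. For $\Omega=0$, this means that the masses are distinct and all $\rho_i\ne0$. There is no loss of generality, since fields orthogonal to such a subspace decouple from $\phi$ in (1) and never enter the tree-level bispectrum.

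### B. Late-time exponents

Put $Y=(\phi,\sigma)$, $e_0=(1,0)$, $\eta=1/a$, $x=k\eta$ and $\mathcal D=x\partial_x$. The linear equations are $[L(\mathcal D)+x^2]Y=0$, with (see also [9])

$$
L(s)=s(s-3)+\begin{pmatrix}0&(3-s)\rho^T\\ s\rho&M^2+(3-2s)\Omega\end{pmatrix},\qquad L(s)^T=L(3-s). \tag{2}
$$

We write $L=s^2+s(A-3)+\text{const}$. The matrix $A$ is real and antisymmetric.

The *exponents* are the zeros of

$$
\det L=s(s-3)\det\big[s(s-3)+(3-2s)\Omega+M^2+\rho\rho^T\big].
$$

They are symmetric under $s\to3-s$ and under conjugation. We assume stability: the $2N$ exponents $\Delta$ other than $0$ and $3$ obey $0<{\rm Re}\,\Delta<3$. We fix $0<\delta<\min(2,{\rm Re}\,\Delta)$.

Contracting the last matrix with a unit null vector $v$ gives

$$
\Delta=\tfrac32+iw\pm\big(\tfrac94-m_{\rm eff}^2-w^2\big)^{1/2},
$$

where $iw=v^\dagger\Omega v$ and $m_{\rm eff}^2=v^\dagger(M^2+\rho\rho^T)v$. Hence $M^2+\rho\rho^T>0$ ensures stability, and $M^2+\rho\rho^T>2$ ensures $1<{\rm Re}\,\Delta<2$. The bare masses may be tachyonic. For $\Omega=0$ we write $\Delta=\frac32\pm\nu_i$.

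### C. Cubic interactions

A *local* interaction is a finite sum of rotation- and scale-invariant cubic monomials, with real coefficients, in which every $\phi$ carries a derivative. For $\Omega=0$, the *standard* interaction is

$$
\frac{f\,\mathcal L^{(3)}}{a^3}=\frac{\chi\,(\partial\phi)^2}{2a^2}+\lambda\dot\phi^3+\dot\phi^2\,b\cdot\sigma+\dot\phi\,\sigma\cdot R\sigma+V(\sigma,\sigma,\sigma), \tag{3}
$$

with $R$ and $V$ symmetric. The first coefficient is tied to the mixing by the nonlinearly realized symmetry, and the others are free. This is the $N$-flavor version of the operator basis of Ref. [8]. Reference [3] has $\lambda=0$ and $b=-\rho/2$.

Let $\mathcal V(Y_1,Y_2,Y_3)$ be $f\mathcal L^{(3)}/a^3$ summed over the six assignments of three modes to its legs. Time derivatives become $-\mathcal D_j$, and $-\vec k_1\cdot\vec k_2/a^2=(x_1^2+x_2^2-x_3^2)/2$.

We eliminate each $x_j^2$ by the linear equations, replace $\mathcal D_j$ by $s_j$, and impose $s_1+s_2+s_3=3$. This defines the *on-shell vertex* $T$, a trilinear form with polynomial coefficients. If $T=0$, then $\eta^{-4}\mathcal V$ is a total derivative and the interaction is redundant.

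For (3), we use $s_1(s_1-3)+s_2(s_2-3)-s_3(s_3-3)=-2s_1s_2$ and find

$$
\begin{aligned}
T={}&\big(\tfrac32\rho^2-6\lambda s_1s_2s_3\big)\phi_1\phi_2\phi_3+6V(\sigma_1,\sigma_2,\sigma_3)\\
&+\sum_{\rm cyc}\Big\{\phi_1\phi_2\big[\tfrac12M^2\rho+s_1s_2(\rho+2b)\big]\cdot\sigma_3-\phi_3\,\sigma_1\cdot\big[\tfrac12(3+s_3)\rho\rho^T+2s_3R\big]\sigma_2\Big\}.
\end{aligned} \tag{4}
$$

## III. Mixed propagator and bispectrum

### A. Late times

Define $K(x)=\langle Y_{\vec k}(t)\,\phi_{-\vec k}(\infty)\rangle'/P_\phi(k)$ in the Bunch–Davies state of the full quadratic theory. It solves the linear equations, and $K=e_0+O(x^\delta)$.

Its imaginary part is an odd entire function of order $x^3$. To see this, let $Z=x^3(z_0+z_1x^2+\dots)$ be the Frobenius solution with exponent $3$, which is entire because no larger exponent exists. Evaluate the conserved symplectic product of $Z$ with any solution as $x\to0$. The weight $a^3$ cancels the factor $x^3$, and the result is a fixed multiple of the late-time value of $\phi$ in that solution. This property characterizes the commutator $[Y(t),\phi(\infty)]$, so ${\rm Im}\,K\propto Z$.

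### B. Early times

The function $\mathcal K(y)=K(iy)$ is a decaying solution of $L(\mathcal D)\mathcal K=y^2\mathcal K$. So is $\bar{\mathcal K}(y)=\overline{\mathcal K(\bar y)}$. The standard theory of irregular singular points [15] gives

$$
\mathcal K\sim\sum_\gamma\mathcal K_\gamma,\qquad \mathcal K_\gamma=e^{-y}\sum_{n\ge0}c_{\gamma,n}\,y^{\gamma-n}, \tag{5}
$$

where $2(1-\gamma)$ runs over the eigenvalues of $A$. These are imaginary and $A$ is diagonalizable, so ${\rm Re}\,\gamma=1$ and there are no logarithms. The expansion is not identically zero, holds for $|\arg y|<3\pi/2$, and may be differentiated.

The oddness of $2i\,{\rm Im}\,K(x)=\mathcal K(e^{-i\pi/2}x)-\bar{\mathcal K}(e^{i\pi/2}x)$ implies

$$
\bar{\mathcal K}(e^{i\pi}y)-\mathcal K(e^{-i\pi}y)=\mathcal K(y)-\bar{\mathcal K}(y).
$$

The right side decays, so the growing expansions on the left cancel. Therefore

$$
(\bar{\mathcal K})_\gamma=e^{-2\pi i\gamma}\,\mathcal K_\gamma=e^{2\pi{\rm Im}\gamma}\,\mathcal K_\gamma. \tag{6}
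$$

### C. Bispectrum

At first order in $\mathcal L^{(3)}$ and to all orders in the mixing,

$$
B=2f^2P_\zeta(k_1)P_\zeta(k_2)P_\zeta(k_3)\,J,\qquad J={\rm Im}\int_0^\infty\frac{d\eta}{\eta^4}\,\mathcal V\big(K(k_1\eta),K(k_2\eta),K(k_3\eta)\big). \tag{7}
$$

Here $P_\zeta=\mathcal A/(2f^2k^3)$, and the constant $\mathcal A$ is the amplification due to the mixing. The integral converges at $\eta=0$: every term of ${\rm Im}\,\mathcal V$ contains ${\rm Im}\,K=O(\eta^3)$ and a further factor $O(\eta^\delta)$.

We take the contour along $(0,1)$, then along an arc to $i$, and then up the imaginary axis. This gives

$$
J=J_{\rm reg}+\frac12\int_1^\infty\frac{dy}{y^4}\big[\mathcal V(\mathcal K,\mathcal K,\mathcal K)+\mathcal V(\bar{\mathcal K},\bar{\mathcal K},\bar{\mathcal K})\big]. \tag{8}
$$

The term $J_{\rm reg}$ is holomorphic for $k_j\notin(-\infty,0]$. The integral is holomorphic on the connected part of that domain defined by ${\rm Re}\,k_t>0$, where $k_t=k_1+k_2+k_3$.

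## IV. Squeezed limit: universal multipoles

### A. Arbitrary mixing

Set $\vec k_{1,2}=\pm\vec k_S-\vec k_L/2$ and $\kappa=k_L/k_S$, and let $\vartheta$ be the angle between $\vec k_L$ and $\vec k_S$. Expand in Legendre polynomials:

$$
\frac{B}{P_\zeta(k_L)P_\zeta(k_S)}=\sum_{\ell\ {\rm even}}B_\ell(\kappa)\,P_\ell(\cos\vartheta).
$$

Below, $\phi(x)$ and $\chi(x)$ denote the corresponding components of $K(x)$.

**Theorem 1.** *For $\Omega=0$ and the standard interaction, $B_\ell=\kappa^\ell[a_\ell+O(\kappa^\delta)]$. The number $a_\ell$ is $\ell!/(2\ell-1)!!$ times the coefficient of $u^\ell$ in*

$$
F(u)=-\frac{\mathcal A\,u}{(1-u^2)^{3/2}}\;{\rm Im}\int_0^\infty\frac{dx}{x^2}\big[\phi(k_-x)\chi(k_+x)-\chi(k_-x)\phi(k_+x)\big],\qquad k_\pm=\sqrt{1\pm u}. \tag{9}
$$

*In particular, $a_0=0$, and $a_2,a_4,\dots$ are independent of $\lambda$, $b$, $R$ and $V$.*

*Proof.* Set $k_S=1$ and $u=\kappa\cos\vartheta$. Then $k_3=\kappa$ and $k_{1,2}^2=1+\kappa^2/4\mp u$. We treat $u$ and $\kappa$ as independent. By (8), the normalized bispectrum is holomorphic in $u$ on a disc that does not depend on $\kappa$.

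Along the contour, $K(\kappa\eta)-e_0$ and $\mathcal DK(\kappa\eta)$ are $O(|\kappa\eta|^\delta)$. At small real $\eta$, their imaginary parts are $O(\kappa^3\eta^3)$. We may therefore replace the third leg by $e_0$, with an error $O(\kappa^\delta)$ that is uniform on a smaller disc.

The constant mode $e_0$ has $\dot\phi=\sigma=0$, so only the first vertex of (3) survives. It gives

$$
\mathcal V=\tfrac12(k_1^2-k_2^2)\,\eta^2\,(\phi_1\chi_2-\chi_1\phi_2),
$$

and (7) becomes (9). By Cauchy's estimates, the Taylor coefficients in $u$ also converge with error $O(\kappa^\delta)$.

Finally, $u^n=\kappa^n\cos^n\vartheta$ contributes to $P_\ell$ only when $n\ge\ell$. The coefficient of $P_\ell$ in $\cos^\ell\vartheta$ is $\ell!/(2\ell-1)!!$. ∎

The same proof allows any further vertex in which $\phi$ enters only through $\dot\phi$.

### B. Explicit mixing angles at weak mixing

To order $\rho^2$ we may use $\phi=(1-ix)e^{ix}$ and $\chi=\sum_i\rho_i^2\,x\,w_i(x)$. For a flavor of mass $m$,

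$$
x^2(w''+w)+(m^2-2)w=-xe^{ix}.
$$

Define $E(z)={\rm Im}\int_0^\infty dx\,x^{-1}w\,e^{izx}$. Integration by parts gives

$$
\big[(z^2-1)E'\big]'+(m^2-2)E=-\frac1{1+z}.
$$

The function $E$ is regular at $z=1$. Its coefficients in $E=\sum_nE_n(z-1)^n$ therefore obey

$$
2(n+1)^2E_{n+1}+\big[n(n+1)+m^2-2\big]E_n=\big(-\tfrac12\big)^{n+1}. \tag{10}
$$

The integral $E(1)$ also governs the power spectrum. Varying $\rho_i$ in the in-in formula gives $\partial\ln\mathcal A/\partial\rho_i=-2\rho_iE_i(1)$ at this order. The correction to $\mathcal A$ is known [16], and follows from expanding Eq. (32) of Ref. [6]. It yields

$$
E_0=-C,\qquad C(m^2)=\tfrac14\Big[\psi'\big(\tfrac34+\tfrac\nu2\big)+\psi'\big(\tfrac34-\tfrac\nu2\big)\Big],\qquad \nu^2=\tfrac94-m^2,
$$

where $\psi'$ is the trigamma function.

Put $u=\tanh2v$ and $h(v)=e^{-v}(E-zE')|_{z=e^{2v}}$. By (9), each flavor contributes to $F$ the amount $\rho_i^2$ times

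$$
\cosh^{3/2}(2v)\sinh(2v)\,[h(v)-h(-v)]=h'(0)\,u^2+\frac{38h'(0)+h'''(0)}{24}\,u^4+\dots
$$

The derivatives are

$$
h'(0)=-E_0+E_1-4E_2,\qquad h'''(0)=-E_0+E_1-28E_2-168E_3-192E_4.
$$

Using (10), we obtain $a_\ell=\sum_i\rho_i^2\,g_\ell(m_i^2)+O(\rho^4)$, with

$$
\begin{aligned}
g_2&=\frac{2m^4C-m^2-3}{12},\\
g_4&=\frac{2m^4(m^4-16m^2+496)\,C-(m^6-13m^4+458m^2+1368)}{10080}.
\end{aligned} \tag{11}
$$

As a check, at large mass

$$
C=\tfrac12m^{-2}+\tfrac32m^{-4}+5m^{-6}+20m^{-8}+108m^{-10}+\dots
$$

All non-decaying terms in (11) cancel, leaving $g_2\to5/(6m^2)$ and $g_4\to9/(20m^2)$. These are the multipoles of the single-field vertex $\dot\phi(\partial\phi)^2$ with $c_s^{-2}-1=\rho^2/m^2$. The multipoles thus suffer no Boltzmann suppression.

In general, (10) shows that $g_\ell$ is a polynomial in $m^2$ of degree exactly $\ell$ times $C$, plus another polynomial. The function $C$ has infinitely many poles, so it is not rational, and the $g_\ell$ are linearly independent. The matrix $g_{2j}(m_i^2)$, $1\le i,j\le N$, is therefore invertible for generic masses.

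Once the masses are known from the squeezed exponents, $a_2,\dots,a_{2N}$ give every $\rho_i^2$ by linear inversion. For two flavors,

$$
\tan^2\theta_{12}=\frac{a_4\,g_2(m_1^2)-a_2\,g_4(m_1^2)}{a_2\,g_4(m_2^2)-a_4\,g_2(m_2^2)}+O(\rho^2). \tag{12}
$$

This remains true when double or triple exchange dominates the bispectrum.

## V. Full shape: uniqueness

**Theorem 2.** *Consider two minimal, stable theories, with $N$ and $N'$ flavors. Suppose that their bispectra agree, up to a nonzero constant, on an open set of triangles. Assume that both satisfy (a), or that both satisfy (b):*

- *(a) All $\Delta$ obey $1<{\rm Re}\,\Delta<2$, $\Omega$ is arbitrary, and the interaction is local with $T\ne0$.*
- *(b) $\Omega=0$, the interaction is standard, and no two exponents (including $0$ and $3$) differ by $2$.*

*Then $N=N'$, and an orthogonal transformation of flavor space maps $(M^2,\rho,\Omega)$ to $(M'^2,\rho',\Omega')$ and $T$ to a multiple of $T'$. In case (b) it also maps $(\lambda,b,R,V)$ to $(\lambda',b',R',V')$.*

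The last condition in (b) excludes only $\nu_i=\frac12$ and $\nu_i+\nu_j=2$, with $i=j$ allowed. It holds automatically in case (a). In case (b), $T\neq0$ follows from (4). The proof occupies Secs. V A–V E.

### A. The total-energy singularity

By analyticity, $J=cJ'$ with $c\neq0$ on the whole domain of (8). Let $k_t\to0^+$, with $k_{1,2}$ fixed near $e^{\pm2\pi i/3}$.

Insert (5) in (8). A triple $(\gamma_1,\gamma_2,\gamma_3)$ produces the powers $k_t^{-\gamma_1-\gamma_2-\gamma_3+n}$, $n\in\mathbb Z$, with logarithms when the exponent is an integer. Truncating (5) late enough leaves a remainder with any desired number of derivatives at $k_t=0$. These terms therefore give the unique singular expansion of $J$.

Among the $\gamma$ present in either theory, choose the one with the largest imaginary part. The singular terms in the class $k_t^{-3\gamma+n}$ then come only from three copies of the $\gamma$ component. By (6), they carry the nonzero factor $\frac12(1+e^{6\pi{\rm Im}\gamma})$, which is the same in both theories.

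We now take a formal Mellin transform, $e^{-y}y^a\mapsto\Gamma(a-s)$. It turns $\mathcal D$ into $s$, and multiplication by $y^2$ into the shift $s\to s-2$. It maps $\mathcal K_\gamma$ to $\Gamma(\gamma-s)\hat K(s)$. Here $\hat K$ is a formal series in $1/s$, nonzero whenever $\mathcal K_\gamma$ is, and

$$
(\gamma-s)(\gamma+1-s)\,\hat K(s-2)=L(s)\hat K(s). \tag{13}
$$

We claim that, on the plane $s_1+s_2+s_3=3$,

$$
T\big(\hat K(s_1),\hat K(s_2),\hat K(s_3)\big)=c\,T'\big(\hat K'(s_1),\hat K'(s_2),\hat K'(s_3)\big). \tag{14}
$$

Both sides are understood as formal sums of homogeneous rational functions of $t_j=s_j-1$, in order of decreasing degree.

To prove this, write the relevant integrand of $J-cJ'$ as

$$
(k_1k_2k_3)^\gamma\,e^{-k_ty}\sum_{n\le n_0}p_n(k)\,y^{3\gamma+n-4},
$$

where $p_n$ is a homogeneous Laurent polynomial of degree $n$. Up to the common factor above, the difference of the two sides of (14) is the image of $\sum p_n$ under

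$$
\prod_jk_j^{n_j}\mapsto\prod_j\frac{\Gamma(\gamma+n_j-s_j)}{\Gamma(\gamma-s_j)}.
$$

Put $r=3\gamma+n_0-3$. If $p_{n_0}$ did not vanish on $k_t=0$, it would produce an uncancelled leading singularity $k_t^{-r}$. For a nonpositive integer $r$, the singularity would be $k_t^{-r}\ln k_t$. Hence $p_{n_0}=k_t\,q$, with $q$ a Laurent polynomial.

Integration by parts replaces $k_tq$ by $(r-1)q$, up to a regular boundary term. The Mellin image does not change, because $\sum_j(\gamma+n_j-s_j)=r-1$ for each monomial of $q$. We can thus lower $n_0$ indefinitely. Since the image has degree at most $n_0$, it vanishes to all orders. This proves (14).

### B. Irreducibility of the flavor dynamics

**Lemma 1.** *Let $\mathcal R$ be a space of rational row vectors over $\mathbb C(s)$, such that $\xi(s)\in\mathcal R$ implies $\xi(s-2)L(s)\in\mathcal R$. Then $\mathcal R$ is zero or the whole space.*

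*Proof.* Suppose otherwise. The annihilator $W(s)$ of $\mathcal R$ has dimension $0<p<N+1$ and obeys $L(s)W(s)=W(s-2)$.

Let $\Pi(s)$ be the exterior product of a basis of $W$, scaled to have coprime polynomial entries. Then

$$
(\wedge^pL)(s)\,\Pi(s)=d(s)\,\Pi(s-2).
$$

Since $\Pi$ never vanishes, $d$ is a polynomial, and its zeros are exponents.

Let a bar conjugate the coefficients of a polynomial, and define $Q(s)=\bar\Pi(1-s)\cdot\Pi(s)$. On the line ${\rm Re}\,s=\frac12$ it equals $|\Pi|^2$, so $\deg Q=2\deg\Pi$. Evaluating $\bar\Pi(3-s)\cdot(\wedge^pL)(s)\Pi(s)$ in two ways, with the help of (2), gives

$$
d(s)\,Q(s-2)=\bar d(3-s)\,Q(s).
$$

Suppose that $Q$ has a zero. Let $s_-$ and $s_+$ be its leftmost and rightmost zeros in one class modulo $2$. Setting $s=s_-$ and $s=s_++2$ shows that both of these numbers are exponents. They differ by a positive even integer and lie in the strip $0\le{\rm Re}\,s\le3$. They therefore differ by $2$, which is excluded.

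Thus $\Pi$ is constant, and $W$ is a constant subspace invariant under every $L(s)$. Since $L(s)^\dagger=L(3-\bar s)$, the subspace $W^\perp$ is invariant too. The kernel of $L(0)$ is the line $\mathbb Ce_0$, so $e_0$ lies in one of the two. That subspace contains $\rho$, because $L(s)e_0=s(s-3)e_0+s\rho$. Its flavor part is invariant under $M^2$ and $\Omega$. By minimality it is the whole space, a contradiction. ∎

By (13), the lemma applies to the rational relations $\xi\cdot\hat K=0$. Hence, if $\hat K\ne0$, its $N+1$ components are linearly independent over $\mathbb C(s)$.

### C. Separating the three legs

**Lemma 2.** *Let $u_a(t)$ be finitely many formal Laurent series in $1/t$, linearly independent over $\mathbb C(t)$. If*

$$
\sum_{a,b,c}X_{abc}(t_1,t_2)\,u_a(t_1)\,u_b(t_2)\,u_c(-t_1-t_2)=0
$$

*with polynomial $X_{abc}$, then all $X_{abc}$ vanish.*

*Proof.* Expand each homogeneous term in decreasing powers of $t_2$. In $\sum_{b,c}X_{abc}u_bu_c$, the coefficient of each power of $t_2$ is a polynomial in $t_1$. By the independence of the $u_a(t_1)$, all these polynomials vanish. Hence $\sum_{b,c}X_{abc}u_bu_c=0$ for each $a$.

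Expanding this identity in decreasing powers of $t_1$ removes $u_b$ in the same way. What remains is $\sum_cX_{abc}u_c(t_3)=0$. We write $X_{abc}$ as a polynomial in $t_1$ and $t_3$ and use independence once more. ∎

Let $U$ and $U'$ be the spans over $\mathbb C(s)$ of the components of $\hat K$ and $\hat K'$. At least one is nonzero. If $U\cap U'=0$, Lemma 2 applied to (14) forces $T=0$ or $T'=0$. Hence $U\cap U'\ne0$.

By (13), $U'$ is stable under $s\to s-2$, so Lemma 1 applies to $\{\xi:\ \xi\cdot\hat K\in U'\}$. This gives $U\subset U'$, and by symmetry $U=U'$.

Therefore $N=N'$ and $\hat K'=G(s)\hat K$, with $G$ rational and invertible. Equation (13) and Lemma 2, after clearing denominators, now give

$$
G(s-2)\,L(s)=L'(s)\,G(s), \tag{15}
$$

$$
T(v_1,v_2,v_3)=c\,T'\big(G(s_1)v_1,\,G(s_2)v_2,\,G(s_3)v_3\big) \tag{16}
$$

for all vectors $v_j$.

### D. Absence of poles

Suppose that $G$ has a pole. Let $\alpha$ and $\beta$ be its leftmost and rightmost poles in one class modulo $2$.

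At $s=\alpha$ the left side of (15) is regular. The leading Laurent coefficient of $G$ thus has its range in $\ker L'(\alpha)$, and $\alpha$ is an exponent of the primed theory. At $s=\beta+2$ the right side is regular, so $\beta+2$ is an exponent of the unprimed theory. Both lie in the strip $0\le{\rm Re}\,s\le3$, which forces $\beta=\alpha$ and ${\rm Re}\,\alpha\le1$.

In case (a) this requires $\alpha=0$. Then $2$ would be an exponent, which is impossible.

In case (b), $\alpha$ is real and lies in $[0,1]$. The left side of (16) has no pole at $s_1=\alpha$, and $G(s_2)$ and $G(s_3)$ are invertible for generic $s_2$. Hence some nonzero $v=(\phi,\sigma)\in\ker L'(\alpha)$ obeys $T'(v,\cdot,\cdot)=0$ at $s_1=\alpha$, for all $s_2$.

We take $s_2=0$, put $e_0$ on the other two legs, and drop the primes. All free couplings disappear from (4), leaving

$$
T(v,e_0,e_0)=\tfrac32\rho^2\phi+\tfrac12\,\rho\cdot M^2\sigma .
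$$

For $\alpha=0$ we have $v\propto e_0$, and this is nonzero. For $\alpha>0$, the equation $L(\alpha)v=0$ gives $\phi=\chi/\alpha$ and $M^2\sigma=\alpha(3-\alpha)\sigma-\rho\chi$. Therefore

$$
T(v,e_0,e_0)=\frac{(3-\alpha)(\alpha^2+\rho^2)}{2\alpha}\,\chi .
$$

If $\chi$ vanished, $\sigma$ would be an eigenvector of $M^2$ orthogonal to $\rho$, contrary to minimality. This expression is therefore nonzero, a contradiction. In both cases $G$ is a polynomial.

### E. Recovering the Lagrangian

Let $G_ns^n$ be the leading term of $G$. At order $s^{n+1}$, Eq. (15) reads

$$
G_nA-A'G_n=2n\,G_n .
$$

The map $X\mapsto XA-A'X$ has purely imaginary spectrum, so $n=0$. Thus $G$ is constant and $GL(s)=L'(s)G$.

By (2), $G^\dagger G$ commutes with every $L(s)$. So does $G^{-1}\bar G$, since $L$ and $L'$ have real coefficients. The last part of the proof of Lemma 1 shows that the $L(s)$ have no common invariant subspace, so both matrices are scalars by Schur's lemma. It follows that $G=gO$, with $g$ a number and $O$ real orthogonal.

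The matrix $O$ maps $\ker L(0)$ to $\ker L'(0)$, so we may choose the sign of $g$ such that $Oe_0=e_0$. Then $O$ acts on flavor space alone and maps $(M^2,\rho,\Omega)$ to the primed quantities. In the rotated basis, (16) becomes $T=cg^3T'$.

In case (b), the term $\frac32\rho^2\phi_1\phi_2\phi_3$ of (4) gives $cg^3=1$. The remaining terms of (4) then identify $\lambda$, $b$, $R$ and $V$. This proves Theorem 2. ∎

### F. Finitely many triangles suffice

Fix $N$ and consider case (b), in the mass basis with ordered masses and $\rho_i>0$. Including $f$, there are

$$
D=2+3N+\tfrac12N(N+1)+\tfrac16N(N+1)(N+2)
$$

parameters. By Theorem 2, and since $B\propto f^{-4}$, distinct parameter values give distinct bispectra.

The solution $Z$ and the space of decaying solutions depend analytically on the parameters. So do $\mathcal A$ and $K$, the latter being the normalized positive-frequency part of $Z$. The integral (7) converges locally uniformly, so $B$ is jointly real analytic in the parameters and the triangle.

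Sontag's theorem [17] concerns an analytic response with $D$ parameters and a connected manifold of experiments. It states that a generic set of $2D+1$ experiments separates all parameter values that any experiment separates. Hence **the exact values of $B$ on $2D+1$ generic triangles determine the Lagrangian**. For two flavors, 31 triangles suffice.

## VI. Discussion

Reference [3] showed that the mixing angles affect one diagram at leading order. We have shown that they can be recovered from the complete tree-level bispectrum, at any mixing strength and with unknown cubic couplings. The number of flavors need not be known in advance, and neither the power spectrum nor the overall amplitude is required. For effective masses above $\sqrt2H$, even the form of the interaction may be unknown, and the matrix $\Omega$ is recovered too. In particular, the degeneracy of triple exchange is a feature of the leading-order approximation only.

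These results concern exact data and are not a forecast. At weak mixing the $a_\ell$ are of order $\rho^2$, and large cubic couplings can postpone the asymptotic regime of Theorem 1 to very small $\kappa$. Moreover, $g_4/g_2$ tends to $3/5$ for light fields and to $27/50$ for heavy ones, so Eq. (12) calls for precise measurements.

Theorem 2 does not cover the resonant masses excluded in (b). For exponents with ${\rm Re}\,\Delta\le1$, it also does not cover $\Omega\neq0$ or nonstandard interactions. These cases remain open, as do unequal sound speeds, loop corrections and a quantitative stability estimate.
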